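# A short proof of Zoque's theorem on almost commuting nilpotent matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zoque determined the irreducible components of the variety of quadruples $(X,Y,i,j)$, where $X,Y$ are nilpotent matrices, $i$ is a vector, $j$ is a covector, and $[X,Y]+ij=0$. We give a short proof, valid in every characteristic, using only linear algebra and elementary dimension theory. The irreducibility of the nilpotent commuting variety, which the original proof quotes, is also proved here.

## 1. Introduction

Let $k$ be an algebraically closed field and $V$ a $k$-vector space of dimension $n\ge 1$. Put
$$\mathcal N=\{(X,Y,i,j)\in \operatorname{End}(V)^2\times V\times V^* : X,Y\text{ nilpotent},\ [X,Y]+ij=0\}.$$
At a point of $\mathcal N$, let $A\subseteq\operatorname{End}(V)$ be the unital algebra generated by $X$ and $Y$. Define subsets of $\mathcal N$ by
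$$\mathcal N_{r,s}=\{\dim Ai=r,\ \dim jA=s\},\qquad \mathcal N'_{r,s}=\{\dim Ai\le r,\ \dim jA\le s\}.$$
Both $\dim Ai$ and $\dim jA$ are ranks of matrices with entries polynomial in $(X,Y,i,j)$. They are therefore lower semicontinuous, and $\mathcal N'_{r,s}$ is closed. Note that $\mathcal N'_{0,n}=\{i=0\}$ and $\mathcal N'_{n,0}=\{j=0\}$.

**Theorem.** *In any characteristic:*

(a) *The irreducible components of $\mathcal N$ are precisely $\mathcal N'_{0,n}$, $\mathcal N'_{n,0}$ and the closures $\overline{\mathcal N}_{t,n-1-t}$ for $1\le t\le n-2$. These sets are pairwise distinct.*

(b) *The first two have dimension $n^2+n-1$, and the others have dimension $n^2+n-2$.*

### Previous results

Zoque [Z, Theorem 1] proved the Theorem in characteristic $0$ or $\ge n/2$. I know of no other proof. Hers quotes the following result on the variety $\mathcal K(V)$ of pairs of commuting nilpotent endomorphisms of $V$.

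**Proposition 1.** *$\mathcal K(V)$ is irreducible of dimension $n^2-1$.*

Baranovsky [Bar] deduced this, in characteristic $0$ or $>n$, from the theorem of Briançon and Iarrobino on punctual Hilbert schemes. Basili [Bas] proved it in characteristic $0$ or $\ge n/2$, and Premet [P] in all characteristics.

Given Proposition 1, Zoque's proof has two stages.

1. She maps $\mathcal N_{t,n-1-t}$ to a product of two punctual Hilbert schemes. She determines the image, computes the stabilizers, and constructs a normal form to show that the fibres are orbits. This gives irreducibility and the dimension [Z, §2].
2. She shows that the remaining noncommuting points lie in the closures of these sets. This uses a recursion over a Young diagram and two successive deformations [Z, §3].

### What is new

The contribution is a simpler and self-contained proof. We prescribe only $\dim Ai$ and let $\dim jA$ vary. Once the subspace $Ai$ is fixed, the resulting set is a vector bundle over an irreducible base, because one linear map is surjective. This gives irreducibility, dimensions and the closure statement together. Thus Section 2 replaces both of Zoque's stages, with no Hilbert schemes, Young diagrams or classification of quadruples.

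Section 3 proves Proposition 1 directly, by realizing $\mathcal K(V)$ as a hypersurface in an irreducible variety. So the proof quotes no result on commuting matrices or Hilbert schemes. It also needs no restriction on the characteristic, an extension already suggested by [P] together with the remark at the end of [Z, §3].

Several ingredients have precedents.

- Jardim and Martins [JM, §3] stratify the ADHM variety, where there is no nilpotency condition, by the same invariant $\dim Ai$.
- Equation (1) below appears in [Z, §3], where it is solved recursively with the upper left blocks held fixed. The trace argument we use instead is the one familiar from the proof that the Hilbert scheme of the plane is smooth [N, Chapter 1].
- Section 3 follows the strategy of Premet's degeneration argument [P, §2.4–2.5]. We write it multiplicatively, and an elementary choice of Jordan basis replaces the Lie theory.

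From algebraic geometry we use the theorem on dimensions of fibres and the affine dimension theorem [H, Proposition I.7.1]:

> **(D)** If $P,Q\subseteq k^N$ are irreducible closed sets, then every irreducible component of $P\cap Q$ has dimension at least $\dim P+\dim Q-N$.

## 2. Proof of the Theorem

The first half of the next proof is the Laffey–Guralnick triangularization theorem, with the argument of [CLR].

**Lemma 2.** *At every point of $\mathcal N$, the covector $j$ vanishes on $Ai$. If $i\neq0$ and $j\ne0$, then $\dim Ai+\dim jA\le n-1$.*

*Proof.* We first show that $X$ and $Y$ preserve a complete flag. Nilpotency and the condition $\operatorname{rank}[X,Y]\le1$ pass to invariant subspaces and quotients. By induction it suffices to find a proper nonzero common invariant subspace when $n\ge2$.

If $X=0$, take a line in $\ker Y$. Otherwise $\ker X$ and $\operatorname{im}X$ are proper, nonzero and $X$-invariant, and we use $YX=XY+ij$. If $j$ vanishes on $\ker X$, then $Y$ preserves $\ker X$. If not, choose $v\in\ker X$ with $jv=1$. Then $i=-XYv\in\operatorname{im}X$, so $Y$ preserves $\operatorname{im}X$.

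Let $0=V_0\subset\dots\subset V_n=V$ be an invariant complete flag, and set $V_{n+1}=V$. Being nilpotent, $X$ and $Y$ map each $V_a$ into $V_{a-1}$. We may assume $i\ne0$ and $j\neq 0$. Let $a$ be least with $i\in V_a$. The operator $ij=YX-XY$ maps $V_{a+1}$ into $V_{a-1}$, which does not contain $i$. Hence $j(V_{a+1})=0$, and in particular $a+1<n$. Now $Ai\subseteq V_a$ and $jA\subseteq V_{a+1}^{\perp}$, which gives both claims. ∎

**Proposition 3.** *For $0<r<n$, the locally closed set $S_r=\{\dim Ai=r\}\subseteq\mathcal N$ is irreducible of dimension $n^2+n-2$.*

*Proof.* Fix a decomposition $V=W\oplus W'$ with $\dim W=r$, and let $F$ be the set of points of $\mathcal N$ with $Ai=W$. By Lemma 2, these points have the block form
$$X=\begin{pmatrix}X_1&B\\0&X_2\end{pmatrix},\quad Y=\begin{pmatrix}Y_1&C\\0&Y_2\end{pmatrix},\quad i=\begin{pmatrix}u\\0\end{pmatrix},\quad j=\begin{pmatrix}0&\varphi\end{pmatrix}.$$
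A quadruple of this form lies in $F$ if and only if $(X_1,Y_1,X_2,Y_2,u)$ lies in
$$U=\{(X_1,Y_1,X_2,Y_2,u)\in\mathcal K(W)\times\mathcal K(W')\times W:\ k[X_1,Y_1]\,u=W\}$$
and
$$L(B,C,\varphi):=(X_1C-CX_2)-(Y_1B-BY_2)+u\varphi=0. \tag{1}$$

The set $U$ is open in $\mathcal K(W)\times\mathcal K(W')\times W$. It is nonempty, since $X_1$ may be a single Jordan block. By Proposition 1, it is irreducible of dimension $r^2+(n-r)^2-2+r$.

We claim that at every point of $U$ the linear map
$$L:\operatorname{Hom}(W',W)^2\oplus W'^*\longrightarrow\operatorname{Hom}(W',W)$$
is surjective. Suppose that $T\in\operatorname{Hom}(W,W')$ annihilates its image under the trace pairing. Then for all $B,C,\varphi$,
$$0=\operatorname{tr}\big(T\,L(B,C,\varphi)\big)=\operatorname{tr}\big((TX_1-X_2T)C\big)-\operatorname{tr}\big((TY_1-Y_2T)B\big)+\varphi Tu .$$
Hence $TX_1=X_2T$, $TY_1=Y_2T$ and $Tu=0$. So $\ker T$ contains $k[X_1,Y_1]u=W$, and $T=0$. This proves the claim.

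Thus $F$ is the kernel of a surjection of trivial vector bundles on $U$. It is therefore a vector bundle over $U$ of rank $(r+1)(n-r)$, and so is irreducible. Hence $S_r=GL(V)\cdot F$ is irreducible too.

Finally, sending a point to $Ai$ defines a surjective morphism from $S_r$ to the Grassmannian of $r$-dimensional subspaces of $V$. Its fibres are the translates of $F$. Therefore
$$\dim S_r=r(n-r)+(r+1)(n-r)+\big(r^2+(n-r)^2-2+r\big)=n^2+n-2.\qquad ∎$$

*Proof of the Theorem.* By Proposition 1, the closed sets $\mathcal N'_{0,n}\cong\mathcal K(V)\times V^*$ and $\mathcal N'_{n,0}\cong\mathcal K(V)\times V$ are irreducible of dimension $n^2+n-1$. Outside them $i$ and $j$ are nonzero, so $1\le\dim Ai\le n-2$ by Lemma 2. Hence
$$\mathcal N=\mathcal N'_{0,n}\cup\mathcal N'_{n,0}\cup\overline{S}_1\cup\dots\cup\overline{S}_{n-2}. \tag{2}$$

Let $1\le t\le n-2$. By Lemma 2 we have $\dim jA\le n-1-t$ on $S_t$, so $\mathcal N_{t,n-1-t}$ is open in $S_t$. To see that it is nonempty, take a basis $e_1,\dots,e_n$, put $e_0=0$, and set
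$$Xe_a=e_{a-1},\qquad Ye_a=\begin{cases}e_{a-1},&a\le t+1,\\0,&a>t+1,\end{cases}\qquad i=e_t,\qquad j=e_{t+2}^*.$$
The operators $YX$ and $XY$ agree on every basis vector except $e_{t+2}$, which they send to $e_t$ and $0$ respectively. So $[X,Y]+ij=0$. Also $Ai=\langle e_1,\dots,e_t\rangle$ and $jA=\langle e_{t+2}^*,\dots,e_n^*\rangle$, so this point lies in $\mathcal N_{t,n-1-t}$. By Proposition 3, $\overline{\mathcal N}_{t,n-1-t}=\overline S_t$, and this set is irreducible of dimension $n^2+n-2$.

It remains to check that no term of (2) is contained in another. The point just constructed has $i\neq0$ and $j\ne0$. For $t'\ne t$ it lies outside $\mathcal N'_{t',n-1-t'}$, which contains $\overline S_{t'}$. So $\overline S_t$ is contained in no other term. The first two terms are distinct and have the same dimension, which exceeds that of the rest. So neither of them is contained in another term. ∎

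## 3. Proof of Proposition 1

This section is independent of Section 2. We need one standard fact of linear algebra; compare [Bar, Lemma 3] and [Bas, §2].

**Lemma 4.** *If $(X,Y)\in\mathcal K(V)$, then $X$ has a Jordan basis which, suitably reordered, makes $Y$ strictly upper triangular.*

*Proof.* The spaces $M_l=\ker X\cap\operatorname{im}X^l$, $l\ge0$, form a decreasing chain of $Y$-invariant subspaces. So $\ker X$ has a basis $w_1,\dots,w_m$ such that $Yw_a\in\langle w_b:b<a\rangle$ and each $M_l$ is spanned by an initial segment. Write $w_a=X^{l_a}v_a$ with $l_a$ maximal, and put $w_{a,l}=X^{l_a-l}v_a$ for $0\le l\le l_a$.

The map $X^l$ induces an isomorphism $\ker X^{l+1}/\ker X^l\to M_l$. It commutes with $Y$ and sends the class of $w_{a,l}$ to $w_a$. Hence the $w_{a,l}$ form a Jordan basis for $X$, and
$$Yw_{a,l}\in\langle w_{b,l}:b<a\rangle+\ker X^l.$$
Order them first by $l$ and then by $a$. ∎

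*Proof of Proposition 1.* Identify $V$ with $k^n$.

**Step 1: it suffices to show that every component has dimension at least $n^2-1$.**

If $X$ has a single Jordan block, then the nilpotent matrices commuting with $X$ form the space $\langle X,\dots,X^{n-1}\rangle$. The pairs with such an $X$ therefore form an irreducible set $R$ of dimension $(n^2-n)+(n-1)=n^2-1$.

Suppose that $X$ has at least two blocks, and let $\mathfrak z$ be its centralizer in $\operatorname{End}(V)$. Let $\pi\in\mathfrak z$ be the projection onto one block along the others. The plane $\langle \pi,1-\pi\rangle$ meets the cone of nilpotent elements of $\mathfrak z$ only at $0$. Every component of this cone contains $0$, so by (D) the cone has dimension at most $\dim\mathfrak z-2$.

The conjugacy class of $X$ has dimension $n^2-\dim\mathfrak z$, and there are finitely many nilpotent classes. Hence $\dim(\mathcal K(V)\setminus R)\le n^2-2$. So any component of dimension at least $n^2-1$ equals $\overline R$.

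**Step 2: an irreducible variety $Z$ of dimension $n^2$.**

Let $\Omega$ be the set of nonzero $q\in k$ with $q^m\ne1$ for $1\le m\le n$. It has finite complement in $k$. Let $Z$ be the closure in $\operatorname{End}(V)^2\times k$ of
$$Z^\circ=\Big\{(X,g,q):\ q\in\Omega,\quad Xg=q\,gX,\quad \det(z-g)=\prod_{a=1}^n(z-q^a)\Big\}.$$

Put $D_q=\operatorname{diag}(q,q^2,\dots,q^n)$, and let $E$ be the $(n-1)$-dimensional space of matrices supported on the first superdiagonal. At a point of $Z^\circ$, the matrix $g$ has distinct eigenvalues and so is conjugate to $D_q$. The $(a,b)$ entry of $XD_q-qD_qX$ is $(q^b-q^{a+1})x_{ab}$. For $q\in\Omega$, therefore, $XD_q=qD_qX$ if and only if $X\in E$. It follows that
$$Z^\circ=\{(hXh^{-1},\,hD_qh^{-1},\,q):\ h\in GL(V),\ X\in E,\ q\in\Omega\}.$$
So $Z$ is irreducible and stable under conjugation, and $X^n=0$ on $Z$. Choosing $q$, then $g$, then $X$, we find
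$$\dim Z=1+(n^2-n)+(n-1)=n^2.$$

**Step 3: $\mathcal K(V)$ is a hyperplane section of $Z$.**

We claim that
$$Z\cap\{q=1\}=\{(X,1+Y,1):(X,Y)\in\mathcal K(V)\}. \tag{3}$$
The two equations defining $Z^\circ$ hold on $Z$. At $q=1$ they say that $g$ is unipotent and commutes with $X$. Since $X^n=0$, this proves the inclusion $\subseteq$.

Conversely, let $(X,Y)\in\mathcal K(V)$. By Lemma 4 we may assume, after conjugating, that $X\in E$ and that a reordering of the standard basis makes $Y$ strictly upper triangular. Put $g_q=D_q(1+Y)$. Then
$$Xg_q=qD_qX(1+Y)=q\,g_qX.$$
In the reordered basis $g_q$ is upper triangular, with diagonal entries $q,\dots,q^n$ in some order. Hence $(X,g_q,q)\in Z^\circ$ for all $q\in\Omega$, and so $(X,g_q,q)\in Z$ for all $q\in k$. Taking $q=1$ proves (3).

By (3) and (D), every component of $\mathcal K(V)$ has dimension at least $\dim Z-1=n^2-1$. By Step 1, $\mathcal K(V)=\overline R$. ∎
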